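\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\coef}[1]{\bigl[#1\bigr]}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}

\title{Spanning trees and the Alon--Tarsi analogue of Ohba's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(G)$ be the number of universal vertices that must be added to a graph $G$ to make its Alon--Tarsi number equal to its chromatic number. Sikora proved that $f(G)$ is finite and conjectured a formula for complete multipartite graphs. We prove a stronger upper bound for all graphs, and we show that for uniquely $\chi$-colourable graphs an explicit edge density determines $f(G)$ up to an additive $\lfloor(\chi-1)/2\rfloor$. This error term is optimal for every $\chi$. We also find the exact maximum of $f$ for each order and chromatic number. The conjectured formula turns out to be false for every $\chi\ge8$, and its largest error lies between $\lfloor\chi/4\rfloor-1$ and $\lfloor(\chi-1)/2\rfloor$.

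The upper bounds come from a characterisation of the monomials that occur in the graph polynomial of a multigraph after some spanning tree has been deleted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our graphs are finite, nonempty and simple; multigraphs may have parallel edges but no loops. If a multigraph $M$ has $\mu_{ij}$ edges between the vertices $i$ and $j$, its \emph{graph polynomial} is
\[
P_M=\prod_{i<j}(u_i-u_j)^{\mu_{ij}}.
\]
By a monomial \emph{of} a polynomial we mean one with nonzero coefficient, and we call a monomial \emph{$D$-bounded} if none of its exponents exceeds $D$. The \emph{Alon--Tarsi number} $\AT(M)$ is $D+1$, where $D$ is least such that $P_M$ has a $D$-bounded monomial. It is an upper bound for the choice number \cite{AT}.

Let $G\vee K_k$ be the join of a graph $G$ with a clique on $k$ vertices, and write $\chi=\chi(G)$ and $n=|V(G)|$. Ohba \cite{Ohba} showed that the choice number of $G\vee K_k$ is $\chi+k$ once $k$ is large, and Noel, Reed and Wu \cite{NRW} showed that $k\ge n-2\chi-1$ is enough. Sikora \cite{Sik} recently proved that
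\[
f(G)=\min\{k\ge0:\AT(G\vee K_k)=\chi+k\}
\]
is finite as well. His Theorems 1.1 and 1.2 state that, if $V_1,\dots,V_\chi$ are the classes of a proper $\chi$-colouring and $m=\max_i|V_i|$, then
\begin{equation}\label{eq:old}
\max_{G'\subseteq G}\frac{e(G')-(\chi-1)|V(G')|}{\chi}\le f(G)\le\min\Bigl\{(\chi-1)\Bigl\lfloor\frac{(m-1)^2}2\Bigr\rfloor,\ \max_i\frac{e(V_i,V(G)\setminus V_i)}2\Bigr\}.
\end{equation}
The two sides can differ by a term of order $n^2$, even for complete tripartite graphs. Our aim is to close this gap.

\subsection{Edges between colour classes}
For a nonempty set $J\subseteq\{1,\dots,\chi\}$ put $V_J=\bigcup_{i\in J}V_i$. All maxima over $J$ in this paper are taken over nonempty sets. Define
\[
d(G)=\min\ \max_J\frac{e(G[V_J])}{|J|},
\]
where the minimum is over all proper $\chi$-colourings of $G$.

\begin{theorem}\label{thm:all}
Let $G$ be any graph.
\begin{enumerate}[label=\textup{(\alph*)}]
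\item If $V_1,\dots,V_\chi$ are the classes of a proper $\chi$-colouring and $Z$ consists of one vertex from each class, then
\[
f(G)\le\max_J\Bigl(\Bigl\lfloor\frac{e(G[V_J\setminus Z])}{|J|}\Bigr\rfloor-\chi+|J|\Bigr).
\]
In particular $f(G)\le d(G)$.
\item If $e(V_i,V_j)\ge|V_i|+|V_j|-2$ for any two classes of any proper $\chi$-colouring, then $f(G)\ge d(G)-n$.
\end{enumerate}
\end{theorem}

Contract each colour class to a point. The last bound in \eqref{eq:old} is half the maximum degree of the resulting multigraph, and part (a) replaces it by half the maximum average degree. Part (b) says that this is the right quantity up to an additive $n$. Its hypothesis holds, for instance, if two colour classes always induce a connected graph. It cannot be omitted (Example~\ref{ex:stars}).

\subsection{Uniquely colourable graphs}
If $G$ has only one partition $V_1,\dots,V_\chi$ into $\chi$ independent sets, the error can be made independent of $n$. Following \cite{Sik}, let $M_G$ be the multigraph on $\{1,\dots,\chi\}$ with multiplicities
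\[
\mu_{ij}=e(V_i,V_j)-|V_i|-|V_j|+2\ \ge1 .
\]
Sikora's collapse theorem says that $f(G)=\AT(M_G)-\chi$. It leaves open the value of $\AT(M_G)$, which he determined for $\chi=2$ and for complete multipartite graphs in which all parts but one have equal size, and up to an error of one for $\chi=3$. For a multigraph $M$ put
\[
\mu(J)=\sum_{\{i,j\}\subseteq J}\mu_{ij},\qquad \rho(M)=\max_J\Bigl\lceil\frac{\mu(J)}{|J|}\Bigr\rceil .
\]

\begin{theorem}\label{thm:unique}
Every uniquely $\chi$-colourable graph $G$ satisfies
\[
0\ \le\ f(G)-\bigl(\rho(M_G)+1-\chi\bigr)\ \le\ \Bigl\lfloor\frac{\chi-1}2\Bigr\rfloor .
\]
For every $\chi\ge2$, each of the two bounds is attained by infinitely many graphs.
\end{theorem}

\subsection{Exact values and a counterexample}
Let $F(n,\chi)$ be the maximum of $f$ over the $\chi$-chromatic graphs on $n$ vertices, and let $F(n)=\max_\chi F(n,\chi)$. Let $\psi_{\AT}(\chi)$ be the least order of a $\chi$-chromatic graph with $\AT(G)>\chi$. In \cite{Sik}, $F(n)$ is found up to $O(n)$ and $\psi_{\AT}(\chi)$ up to $O(1)$.

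\begin{theorem}\label{thm:extremal}
For $2\le\chi\le n$,
\[
F(n,\chi)=\max\Bigl\{0,\ \Bigl\lfloor\frac{(n-\chi)^2}8\Bigr\rfloor+2-\chi\Bigr\},
\]
except that $F(\chi+6,\chi)=\max\{0,7-\chi\}$ for $\chi\ge3$. Consequently $F(n)=\lfloor(n-2)^2/8\rfloor$, and $\psi_{\AT}(\chi)=\chi+\lceil\sqrt{8\chi-8}\,\rceil$ with the single exception $\psi_{\AT}(6)=12$.
\end{theorem}

The value of $F(n)$ answers \cite[Question 9.3]{Sik}; this part alone can also be deduced from \cite[Lemma 5.8]{Sik}.

Now consider the complete multipartite graph $K_{\vec m}$ with part sizes $\vec m=(m_1,\dots,m_\chi)$, for which $\mu_{ij}=(m_i-1)(m_j-1)+1$. Two indices $i\ne j$ are \emph{twins} if $\mu_{ij}$ is odd and $\mu_{il}=\mu_{jl}$ for all $l\notin\{i,j\}$. With $\tau(J)$ denoting the number of pairs of twins in $J$, put
\[
D_0(\vec m)=\max\Bigl\{\chi-1,\ \max_J\Bigl\lceil\frac{\mu(J)+\tau(J)}{|J|}\Bigr\rceil\Bigr\},\qquad
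\eta(\vec m)=f(K_{\vec m})-\bigl(D_0(\vec m)+1-\chi\bigr).
\]
Sikora proved that $\eta(\vec m)\ge0$. He conjectured that $\eta(\vec m)=0$ always, and asked whether $\eta$ is at least bounded in terms of $\chi$ \cite[Conjecture 7.5 and Question 9.1]{Sik}. The conjecture is false, and the answer to the question is yes. We write $K_{2\star p,3\star q}$ for the complete multipartite graph with $p$ parts of size $2$ and $q$ parts of size $3$.

\begin{theorem}\label{thm:conj}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\vec m$ has $s$ distinct entries, then $\eta(\vec m)\le\bigl\lfloor\frac{s-1}{2s}\chi\bigr\rfloor\le\bigl\lfloor\frac{\chi-1}2\bigr\rfloor$.
\item If $p\ge1$ and $q\ge2$, then $f(K_{2\star p,3\star q})=2q-2$, and the corresponding value of $\eta$ is $\lfloor p(q-2)/(p+q)\rfloor$.
\end{enumerate}
\end{theorem}

For example, $f(K_{2,2,2,2,3,3,3,3})=6$, while the conjecture predicts $5$. Taking $p=\lfloor\chi/2\rfloor-1$ and $q=\lceil\chi/2\rceil+1$ gives $\eta\ge\lfloor\chi/4\rfloor-1$. So the conjecture fails for every $\chi\ge8$, and its worst error has order exactly $\chi$. Among vectors with two distinct entries, the worst error is $\lfloor\chi/4\rfloor-1$ or $\lfloor\chi/4\rfloor$. We do not obtain an exact formula for $f(K_{\vec m})$ in general.

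\subsection{Method}
Counting edges gives a necessary condition for a monomial to occur in a graph polynomial. The condition is not sufficient, because terms cancel. We show that the corresponding condition becomes sufficient once we may delete a spanning tree of our choice. Write $e_N(J)$ for the number of edges of $N$ with both ends in $J$, and $\ell(J)=\sum_{i\in J}\ell_i$.

\begin{theorem}\label{thm:tree}
Let $N$ be a multigraph with vertex set $V$, and let $\ell\in\Z^V$. Then $\prod_iu_i^{\ell_i-1}$ is a monomial of $P_{N-T}$ for some spanning tree $T$ of $N$ if and only if
\begin{equation}\label{eq:break}
\ell(V)=e(N)+1\qquad\text{and}\qquad \ell(J)>e_N(J)\quad\text{for all nonempty }J\subseteq V .
\end{equation}
\end{theorem}

A tree uses at most one edge from each parallel class. So if $N$ has one more edge than $M$ in each parallel class, then $P_M$ divides $P_{N-T}$ whichever tree is chosen. This gives a general bound on $\AT(M)$, Theorem~\ref{thm:multi}, from which the upper bounds in Theorems~\ref{thm:all}--\ref{thm:extremal} and \ref{thm:conj}(a) follow. The counterexample comes from a separate residue computation.

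\subsection{Related work}
The passage from $G\vee K_k$ to $\chi$ variables is Sikora's, and we use it as he states it. The vectors $\ell-\one$ with $\ell$ as in \eqref{eq:break} are the \emph{break divisors} of $N$; see \cite{ABKS}. The span of the polynomials $P_{N-T}$ belongs to the theory of zonotopal algebras \cite{PS}, which Reineke, Rhoades and Tewari \cite{RRT} connected with break divisors. Theorem~\ref{thm:tree} was suggested by the theorem of Esnault, Schechtman and Viehweg \cite{ESV} that logarithmic forms compute the twisted cohomology of a nonresonant hyperplane arrangement. Its proof is an elementary integration by parts in the manner of Aomoto \cite{Aomoto}. We have not found the statement in the literature.

Gordeev and Petrov \cite{GP} used the nonvanishing of the central coefficient of a graph with doubled edges, and a related positivity argument gives the last bound in \eqref{eq:old}. The theorem of Duistermaat and van der Kallen \cite{DvK} yields nonzero coefficients at other points of the Newton polytope, but only for unspecified powers of $P_M$. The vanishing behind our counterexample is a relative of Kadell's orthogonality conjecture \cite{Kadell}, proved by K\'arolyi, Lascoux and Warnaar \cite{KLW}.

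\subsection{Organisation}
Section~\ref{sec:prelim} records the results that we quote. In Section~\ref{sec:tree} we prove Theorem~\ref{thm:tree} and the bound for multigraphs, and in Section~\ref{sec:upper} we apply them to $f$. The counterexample is in Section~\ref{sec:counter}. Section~\ref{sec:several} deals with graphs that have several colourings, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\coef{u^\gamma}Q$ for the coefficient of $u^\gamma=\prod_iu_i^{\gamma_i}$ in $Q$, $\varepsilon_i$ for the standard basis vectors, $\one$ for their sum, and $\Delta(u)=\prod_{i<j}(u_i-u_j)$. For an edge $g=ij$ with $i<j$ put $\omega_g=u_i-u_j$, so that $P_{N-S}=\prod_{g\in E(N)\setminus S}\omega_g$.

If a polynomial has a $D$-bounded monomial, then so does each of its divisors. Every monomial of $P_M$ has degree at least $\mu(J)$ in the variables indexed by $J$, which gives the well-known bound \cite[Observation 1.12]{Hefetz}
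\begin{equation}\label{eq:density}
\AT(M)\ge\rho(M)+1 .
\end{equation}
We also use the following inequality, valid for integers $a$, $x$ and $j\ge1$ because $a\le j\lceil a/j\rceil$:
\begin{equation}\label{eq:floor}
\lfloor(a+x)/j\rfloor\le\lceil a/j\rceil+\lfloor x/j\rfloor .
\end{equation}

The following facts are Lemma 3.1, Theorem 1.3, and Theorems 1.4 and 5.2 of \cite{Sik}, respectively. One more result of that paper is stated in Section~\ref{sec:several}, the only place where it is needed.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\AT(G\vee K_k)=\chi+k$ for all $k\ge f(G)$, so $f(G\vee K_k)=\max\{0,f(G)-k\}$ for all $k$. If $G\subseteq H$ and $\chi(G)=\chi(H)$, then $f(G)\le f(H)$.
\item If $G$ is uniquely $\chi$-colourable, then $f(G)=\AT(M_G)-\chi$.
\item $f(K_{a+1,b+1})=\lfloor ab/2\rfloor$. The complete $\chi$-partite graph $K_{m\star\chi}$ with parts of size $m$ has $f(K_{m\star\chi})=(\chi-1)\lfloor(m-1)^2/2\rfloor$.
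\end{enumerate}

\section{Deleting a spanning tree}\label{sec:tree}

Fix a multigraph $N$ on $V$, and let $\cB$ be the set of vectors satisfying \eqref{eq:break}. Call $\ell\in\Z^V$ \emph{realised} if $\coef{u^{\ell-\one}}P_{N-T}\ne0$ for some spanning tree $T$. The main step is to show that failure to be realised spreads to neighbouring vectors.

\begin{lemma}\label{lem:spread}
Let $\ell\in\cB$ and $a,b\in V$. If $\ell$ is not realised, then neither is $\ell+\varepsilon_a-\varepsilon_b$.
\end{lemma}

\begin{proof}
Put $\langle Q\rangle=\coef{u^{\ell+\varepsilon_a-\one}}Q$. We are given that $\langle u_aP_{N-T}\rangle=0$ for every spanning tree $T$, and must show that $\langle u_bP_{N-T}\rangle=0$. For any vertex $i$, the difference $u_i-u_a$ is a signed sum of the forms $\omega_h$ over the edges $h$ of the path $T[a,i]$. Therefore
\begin{equation}\label{eq:path}
\langle u_iP_{N-T}\rangle=\sum_{h\in T[a,i]}\pm\langle P_{N-(T-h)}\rangle .
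\end{equation}
So it is enough to prove that $\langle P_{N-S}\rangle=0$ for every spanning forest $S$ with two components. Let $J$ be the vertex set of the component of $S$ containing $a$. We use induction on $|J|$.

Consider the derivation $E=\sum_{i\in J}u_i\,\partial/\partial u_i$. It multiplies each monomial by its degree in the variables of $J$, so
\[
\langle EP_{N-S}\rangle=\bigl(\ell(J)+1-|J|\bigr)\langle P_{N-S}\rangle .
\]
On the other hand, $E\omega_g=\omega_g$ if both ends of $g$ lie in $J$, and $E\omega_g=0$ if neither does. If $g$ belongs to the set $C$ of edges with exactly one end $i(g)$ in $J$, then $E\omega_g=\pm u_{i(g)}$. The multigraph $N-S$ contains all of $C$ and has $e_N(J)-|J|+1$ edges inside $J$. By the product rule,
\[
EP_{N-S}=\bigl(e_N(J)-|J|+1\bigr)P_{N-S}+\sum_{g\in C}\pm u_{i(g)}P_{N-(S+g)} .
\]
Comparing the last two displays gives
\begin{equation}\label{eq:euler}
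\bigl(\ell(J)-e_N(J)\bigr)\langle P_{N-S}\rangle=\sum_{g\in C}\pm\langle u_{i(g)}P_{N-(S+g)}\rangle .
\end{equation}

For $g\in C$, the graph $T=S+g$ is a spanning tree, and the path $T[a,i(g)]$ lies inside $J$. Deleting an edge $h$ of this path separates $a$ from $i(g)$ and from $V\setminus J$. Hence the component of $a$ in $T-h$ is a proper subset of $J$. By \eqref{eq:path} and induction, every term on the right of \eqref{eq:euler} vanishes. (If $|J|=1$, the paths have no edges, which starts the induction.) As $\ell(J)>e_N(J)$, we conclude that $\langle P_{N-S}\rangle=0$.
\end{proof}

The next lemma is the standard exchange property for integer points of a base polytope.

\begin{lemma}\label{lem:exchange}
If $\ell,\ell'\in\cB$ and $\ell_b>\ell'_b$, then there is $a$ with $\ell_a<\ell'_a$ and $\ell+\varepsilon_a-\varepsilon_b\in\cB$.
\end{lemma}

\begin{proof}
Call $J$ \emph{tight} if $b\in J$ and $\ell(J)=e_N(J)+1$. The set $V$ is tight. Since $e_N(J\cap J')+e_N(J\cup J')\ge e_N(J)+e_N(J')$, the intersection of two tight sets is tight. Let $J$ be the smallest tight set. We have $\ell'(J)\ge\ell(J)$ and $\ell'_b<\ell_b$, so some $a\in J$ has $\ell_a<\ell'_a$. Every tight set contains $a$, and therefore $\ell+\varepsilon_a-\varepsilon_b\in\cB$.
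\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
A monomial of $P_{N-T}$ has degree $e(N)-|V|+1$, and it has degree at least $e_N(J)-|J|+1$ in the variables of any nonempty set $J$. So realised vectors lie in $\cB$.

Conversely, suppose that $\cB\ne\varnothing$. Then $N$ is connected, since a partition of $V$ into two nonempty sets with no edge between them would give $\ell(V)\ge e(N)+2$. Thus $N$ has a spanning tree, and some $\ell'\in\cB$ is realised. If some $\ell\in\cB$ is not realised, choose one that minimises $\sum_i|\ell_i-\ell'_i|$. Lemmas~\ref{lem:exchange} and \ref{lem:spread} produce another that is closer to $\ell'$, a contradiction.
\end{proof}

We now pass to the Alon--Tarsi number. Symmetry allows us to save some of the extra edges. A partition of $V(M)$ into \emph{blocks} is called \emph{homogeneous} if $\mu_{il}=\mu_{jl}$ whenever $i,j$ lie in the same block and $l\notin\{i,j\}$. The partition into singletons is always homogeneous.

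\begin{theorem}\label{thm:multi}
Let $M$ be a multigraph with a homogeneous partition. Put $\nu_{ij}=\mu_{ij}$ if $\mu_{ij}=0$, or if $\mu_{ij}$ is even and $i,j$ lie in the same block. Put $\nu_{ij}=\mu_{ij}+1$ otherwise, and let $\nu(J)=\sum_{\{i,j\}\subseteq J}\nu_{ij}$. Then
\[
\AT(M)\le1+\max_J\Bigl\lfloor\frac{\nu(J)}{|J|}\Bigr\rfloor .
\]
\end{theorem}

\begin{proof}
Let $L$ be the right-hand side and $U=V(M)$, so that $L|J|>\nu(J)$ for all nonempty $J\subseteq U$. Let $N$ have multiplicities $\nu_{ij}$ on $U$, and one more vertex $0$ joined to each vertex of $U$ by $L$ edges. Put $\ell_i=L$ for $i\in U$ and $\ell_0=\nu(U)+1$. For every $J\subseteq U$,
\[
\ell(J\cup\{0\})-e_N(J\cup\{0\})=\nu(U)-\nu(J)+1\ge1,
\]
with equality for $J=U$. Hence \eqref{eq:break} holds, and Theorem~\ref{thm:tree} gives a spanning tree $T$ with $\coef{u^{\ell-\one}}P_{N-T}\ne0$.

Let $\Gamma$ be the group of permutations of $U$ that map each block to itself. It acts on the variables, fixing $u_0$, and we put $Q=\sum_{\sigma\in\Gamma}\sigma(P_{N-T})$. Since $\Gamma$ fixes $u^{\ell-\one}$, this is a monomial of $Q$.

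We claim that $(u_i-u_j)^{\mu_{ij}}$ divides $Q$ for all $i\ne j$ in $U$. We may assume that $\mu_{ij}>0$. The group $\Gamma$ preserves the multiplicities $\nu$, and $T$ has no parallel edges, so $(u_i-u_j)^{\nu_{ij}-1}$ divides every term of $Q$. This proves the claim unless $\nu_{ij}=\mu_{ij}$ is even and $i,j$ lie in the same block. In that case $Q$ is symmetric in $u_i$ and $u_j$. Then $Q/(u_i-u_j)^{\nu_{ij}-1}$ is antisymmetric in them, and so it is divisible by $u_i-u_j$.

Thus $P_M$ divides $Q$. Some monomial of $P_M$ therefore divides $u^{\ell-\one}$, and this monomial is $(L-1)$-bounded.
\end{proof}

\section{Upper bounds and the extremal function}\label{sec:upper}

If all multiplicities of $M$ are positive, Theorem~\ref{thm:multi} with singleton blocks reads
\begin{equation}\label{eq:single}
\AT(M)\le1+\max_J\Bigl\lfloor\frac{\mu(J)+\binom{|J|}2}{|J|}\Bigr\rfloor .
\end{equation}

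\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
As in \cite[Corollary 5.3]{Sik}, form $H$ from $G$ by joining each $z\in Z$ to every vertex outside its class. Then $Z$ is a clique whose colouring forces all other colours, so $H$ is uniquely $\chi$-colourable. Exactly $|V_i|+|V_j|-1$ of the edges of $H$ between $V_i$ and $V_j$ meet $Z$. Hence $M_H$ has multiplicities $e(V_i\setminus Z,V_j\setminus Z)+1$, and
\[
\mu(J)+\binom{|J|}2=e(G[V_J\setminus Z])+|J|(|J|-1).
\]
By (F1) and (F2), $f(G)\le\AT(M_H)-\chi$. Now apply \eqref{eq:single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By \eqref{eq:density}, \eqref{eq:single} and \eqref{eq:floor},
\[
\rho(M_G)+1\le\AT(M_G)\le\rho(M_G)+1+\lfloor(\chi-1)/2\rfloor,
\]
and (F2) gives the two bounds. For sharpness take $G=K_{m\star\chi}$ and $b=\lfloor(m-1)^2/2\rfloor$, so that $f(G)=(\chi-1)b$ by (F3). If $m$ is even, all multiplicities are $2b+2$ and $\rho(M_G)=(\chi-1)(b+1)$, so the lower bound is attained. If $m$ is odd, they are $2b+1$ and $\rho(M_G)=(\chi-1)b+\lceil(\chi-1)/2\rceil$, so the upper bound is attained.
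\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(a)]
Group the parts of $K_{\vec m}$ into blocks according to their size. This partition is homogeneous, and two members of a block joined by an odd number of edges are twins. Hence $\nu(J)\le\mu(J)+\tau(J)+x(J)$, where $x(J)$ counts the pairs in $J$ that lie in different blocks. By (F2), Theorem~\ref{thm:multi} and \eqref{eq:floor},
\begin{equation}\label{eq:eta}
\eta(\vec m)\le\max_J\lfloor x(J)/|J|\rfloor .
\end{equation}
The Cauchy--Schwarz inequality gives $x(J)\le\frac{s-1}{2s}|J|^2$, and $s\le\chi$.
\end{proof}

\begin{remark}
If all parts but at most one have the same size, then $x(J)<|J|$, and \eqref{eq:eta} gives $\eta(\vec m)=0$. This recovers \cite[Theorems 5.2 and 8.8]{Sik}, and with them the first upper bound in \eqref{eq:old}, without the constant term identities of Dyson and Morris.
\end{remark}

For the extremal function we need a numerical estimate.

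\begin{lemma}\label{lem:numeric}
Let $a_1,\dots,a_j$ be positive integers with sum $s$, exactly $w$ of which equal $1$, and put
\[
B=j+\Bigl\lfloor\frac1j\Bigl(\sum_{i<l}a_ia_l-\binom w2\Bigr)\Bigr\rfloor .
\]
Then $B\le s^2/8+2$, unless $s=6$ and $j\ge3$, in which case $B\le7$.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. In general $\sum_{i<l}a_ia_l\le(j-1)s^2/(2j)$, so
\[
B\le j+\frac{(j-1)s^2}{2j^2}=\frac{s^2}8+2-(j-2)\Bigl(\frac{(j-2)s^2}{8j^2}-1\Bigr).
\]
This suffices if $j=2$, if $j=3$ and $s\ge9$, or if $j\ge4$ and $s\ge2j$. For $j=3$ and $s=6,7,8$ it gives $B\le7,8,10$, as required.

It remains to treat $j\ge3$ and $s<2j$. Moving a unit from $a_i$ to some $a_l\le a_i-2$ does not decrease $B$. So we may assume that $h=s-j<j$ of the numbers equal $2$ and the others equal $1$. Then $\sum_{i<l}a_ia_l-\binom w2=2h(j-1)$, and
\[
B=s+h-\lceil2h/j\rceil,\qquad\text{while}\qquad s^2/8+2=s+(s-4)^2/8 .
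\]
If $h\le1$, then $B\le s$. If $h\ge2$, then $B\le s+h-1$, which is enough when $(s-4)^2\ge8(h-1)$. This inequality holds for $h\ge4$ because $s\ge2h+1$, and for $h\in\{2,3\}$ when $j\ge5$. In the remaining cases $(j,h)=(3,2),(4,2),(4,3)$ we have $s=5,6,7$ and $B=5,7,8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Put $t=n-\chi$. By (F1) and (F3), the stated values are attained by $K_{\lceil t/2\rceil+1,\lfloor t/2\rfloor+1}\vee K_{\chi-2}$ and, in the exceptional case, by $K_{3,3,3}\vee K_{\chi-3}$.

For the upper bound we may assume by (F1) that $G$ is complete $\chi$-partite, and that $t\ge1$. Write $G=H\vee K_{\chi-q}$, where $H$ has $q$ parts, of sizes $a_i+1\ge2$ with $\sum_i a_i=t$. By (F1) and (F2),
\[
f(G)=\max\{0,\AT(M_H)-\chi\}.
\]
Apply Theorem~\ref{thm:multi} to $M_H$, placing the parts of size $2$ in one block and every other part in a block of its own. Then $1+\lfloor\nu(J)/|J|\rfloor$ is the number $B$ of Lemma~\ref{lem:numeric} for $(a_i)_{i\in J}$. These numbers have sum $s\le t$, and $7\le\lfloor t^2/8\rfloor+2$ when $t\ge7$. Hence $\AT(M_H)\le\lfloor t^2/8\rfloor+2$, unless $t=6$ and $\chi\ge3$, when $\AT(M_H)\le7$. This proves the formula for $F(n,\chi)$.

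For fixed $n$ the formula is largest at $\chi=2$, and edgeless graphs have $f=0$; this gives $F(n)$. Finally, $\psi_{\AT}(\chi)$ is the least $n$ with $F(n,\chi)>0$. The general formula is positive exactly when $t^2\ge8\chi-8$, and the exceptional case changes the least such $t$ only for $\chi=6$.
\end{proof}

\section{Complete multipartite graphs: a counterexample}\label{sec:counter}

Let $G=K_{2\star p,3\star q}$, with variables $u_1,\dots,u_p$ for the parts of size $2$ and $v_1,\dots,v_q$ for those of size $3$. The multiplicities of $M_G$ are $2$, $3$ and $5$, so up to sign its graph polynomial is
\[
P=\Delta(u)^2\,\Delta(v)^5\prod_{i=1}^pW(u_i),\qquad W(z)=\prod_{j=1}^q(z-v_j)^3 .
\]
Let $h_m$ and $e_m$ be the complete and elementary symmetric polynomials in the $3q$ roots of $W$. Thus $z^{3q}/W(z)=\sum_{m\ge0}h_mz^{-m}$. The obstruction that $D_0$ misses is that every monomial of $\Delta(v)^5h_m$ has a large exponent.

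\begin{lemma}\label{lem:residue}
For $m,q\ge1$ there are polynomials $R_1,\dots,R_q$ in $v$ such that
\[
\Delta(v)^5h_m=\sum_{j=1}^qv_j^{m+3q-3}R_j .
\]
Moreover, $R_j|_{v_j=0}$ is a nonzero constant times $\Delta(v_1,\dots,\widehat{v_j},\dots,v_q)^5\prod_{l\ne j}v_l^2$.
\end{lemma}

\begin{proof}
The coefficient of $z^{-1}$ in the expansion of $z^{m+3q-1}/W(z)$ at infinity is $h_m$. It equals the sum of the residues at the triple poles $v_j$, so
\[
h_m=\sum_{j=1}^q\frac12\,\frac{\partial^2}{\partial v_j^2}\Bigl(v_j^{m+3q-1}\prod_{l\ne j}(v_j-v_l)^{-3}\Bigr).
\]
After differentiating, the $j$th term has a denominator dividing $\prod_{l\ne j}(v_j-v_l)^5$ and a numerator divisible by $v_j^{m+3q-3}$. Multiplying it by $\Delta(v)^5$ defines $R_j$. At $v_j=0$, the only surviving contribution to $R_j$ is the one in which both derivatives fall on the power of $v_j$. This contribution is $\binom{m+3q-1}2\Delta(v)^5\prod_{l\ne j}(v_j-v_l)^{-3}$, which has the stated form at $v_j=0$.
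\end{proof}

\begin{proposition}\label{prop:counter}
If $p\ge1$ and $q\ge2$, then $\AT(M_G)=p+3q-2$.
\end{proposition}

\begin{proof}
Put $D=p+3q-3$.

\emph{Lower bound.} Let $I$ be the ideal generated by all $u_i^D$ and $v_j^D$. We show that $P\in I$, which means that $P$ has no $(D-1)$-bounded monomial. By Lemma~\ref{lem:residue}, $\Delta(v)^5h_m\in I$ for all $m\ge p$. The polynomial $H(z)=\sum_{m<p}h_mz^{p-1-m}$ is monic of degree $p-1$, and
\[
W(z)H(z)-z^{p+3q-1}=-W(z)\sum_{m\ge p}h_mz^{p-1-m}.
\]
So every coefficient of the polynomial on the left lies in the ideal generated by the $h_m$ with $m\ge p$. As $p+3q-1\ge D$, it follows that $\Delta(v)^5W(u_i)H(u_i)\in I$ for each $i$. In the Vandermonde determinant $\Delta(u)$ we may replace the column $(u_i^{p-1})_i$ by $(H(u_i))_i$. Expanding along this column shows that $P\in I$.

\emph{Upper bound.} Expanding both factors $\Delta(u)$ as determinants gives
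\begin{align*}
\coef{u_1^D\cdots u_p^D}\,\Delta(u)^2\prod_iW(u_i)&=p!\,\det\bigl(\coef{z^{D-2p+a+b}}W\bigr)_{a,b=1}^p\\
&=\pm p!\,\det(e_{2-a+b})_{a,b=1}^p=\pm p!\,(h_p^2-h_{p-1}h_{p+1}).
\end{align*}
The second step reverses the order of the columns. The third compares the two Jacobi--Trudi formulas for the Schur function $s_{(p,p)}$ \cite[I.3]{Mac}. By Lemma~\ref{lem:residue}, $\Delta(v)^5h_{p+1}$ has no $D$-bounded monomial. It therefore suffices to find a $D$-bounded monomial of $\Delta(v)^5h_p^2$.

Let $X=\Delta(v_3,\dots,v_q)^5\prod_{l\ge3}v_l^4$, with $X=1$ if $q=2$. For $q\ge3$, Theorem~\ref{thm:multi} with a single block shows that $\Delta(v_3,\dots,v_q)^5$ has a $3(q-3)$-bounded monomial. Since $3(q-3)+4\le D-2$, in either case $X$ has a $(D-2)$-bounded monomial $v^\gamma$. We compute the coefficient of $v_1^Dv_2^{D-1}v^\gamma$ in
\[
\Delta(v)^5h_p^2=\sum_jv_j^DR_jh_p .
\]
Only $j=1$ contributes. Up to a nonzero factor, we obtain the coefficient of $v_2^{D-1}v^\gamma$ in
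\[
\Delta(v_2,\dots,v_q)^5\;h_p|_{v_1=0}\;\prod_{l\ge2}v_l^2 .
\]
Apply Lemma~\ref{lem:residue} to the $q-1$ variables $v_2,\dots,v_q$. It writes this polynomial as a sum over $j\ge2$ whose $j$th term is divisible by $v_j^{p+3(q-1)-3+2}=v_j^{D-1}$. Only $j=2$ contributes, and its contribution is a nonzero multiple of $\coef{v^\gamma}X\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(b)]
Here $\chi=p+q$, so Proposition~\ref{prop:counter} and (F2) give $f(G)=2q-2$.

It remains to compute $D_0$. Any two parts of size $3$ are twins. There are no other twins: two parts of size $2$ are joined by two edges, and parts of different sizes are distinguished by a further part of size $3$. If $J$ has $p'$ parts of size $2$ and $q'$ of size $3$, then
\[
\mu(J)+\tau(J)=p'(p'-1)+3p'q'+3q'(q'-1)\le(p'+3q')\,|J| .
\]
Adding a part to $J$ increases the left-hand side by $2p'+3q'$ or by $3p'+6q'$. Hence $(\mu(J)+\tau(J))/|J|$ is largest when $J$ contains all parts, and
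\[
D_0=p+2q-1+\lceil q(q-2)/\chi\rceil .
\]
Thus $\eta=q-2-\lceil q(q-2)/\chi\rceil=\lfloor p(q-2)/\chi\rfloor$.
\end{proof}

\section{Graphs with several colourings}\label{sec:several}

For $r\in\Z_{\ge0}^{V(G)}$ define, summing over the proper colourings $c\colon V(G)\to\{1,\dots,\chi\}$,
\[
\Phi_r(u_1,\dots,u_\chi)=\sum_cP_G\bigl((u_{c(x)})_{x\in V(G)}\bigr)\prod_{x\in V(G)}\frac{u_{c(x)}^{\,r_x}}{\prod_{j\ne c(x)}(u_{c(x)}-u_j)} .
\]
Put $D=\chi+k-1$. By \cite[Section 3, Lemma 4.2 and Proposition 4.3]{Sik}, $\Phi_r$ is a symmetric polynomial, and $\AT(G\vee K_k)=\chi+k$ if and only if the Schur coefficient $[s_\lambda]\Phi_r$ is nonzero for some $r$ with entries at most $D$ and some partition $\lambda$ with at most $\chi$ parts, each at most $k$. By \cite[Lemma 2.3]{Sik}, $\pm\chi!\,[s_\lambda]\Phi_r$ is the constant term of
\[
\Delta(u)^2\,\Phi_r(u)\,s_\lambda(u_1^{-1},\dots,u_\chi^{-1})\,(u_1\cdots u_\chi)^{1-\chi}.
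\]
All monomials of $s_\lambda$ are $k$-bounded, and $s_{(k,\dots,k)}=(u_1\cdots u_\chi)^k$. This has two consequences.
\begin{enumerate}[label=\textup{(F\arabic*)},start=4]
\item If $f(G)\le k$, then $\Delta^2\Phi_r$ has a $D$-bounded monomial for some $r$.
\item If $\coef{u^{D\one}}\Delta^2\Phi_r\ne0$ for some $r$ with entries at most $D$, then $f(G)\le k$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Let $k=f(G)$ and take $r$ from (F4). A colouring with classes $V_1,\dots,V_\chi$ contributes to $\Delta^2\Phi_r$ a signed monomial times $\prod_{i<j}(u_i-u_j)^{\mu_{ij}}$, where $\mu_{ij}=e(V_i,V_j)-|V_i|-|V_j|+2$. By hypothesis these exponents are nonnegative. So each contribution is a polynomial, and one of them has a $D$-bounded monomial. For that colouring and every $J$,
\[
(\chi+k-1)|J|\ge\mu(J)=e(G[V_J])-(|J|-1)|V_J|+|J|(|J|-1).
\]
Hence $k\ge e(G[V_J])/|J|-|V_J|-(\chi-|J|)$. The classes outside $J$ are nonempty, so $|V_J|+\chi-|J|\le n$, and $k\ge d(G)-n$.
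\end{proof}

Without the hypothesis, $d(G)-f(G)$ can have order $n^2$.

\begin{example}\label{ex:stars}
Let $m\ge2$ and $b=6m$, and let $G$ be the join of $K_{b,b}$ with three disjoint stars $K_{1,m}$. Then $\chi=4$ and $n=15m+3$. In any proper $4$-colouring, the two sides of $K_{b,b}$ are colour classes, and two of the stars have leaves of the same colour. These three classes span at least $b^2+4bm=60m^2$ edges, so $d(G)\ge20m^2$. We show that $f(G)\le18m^2+3m-2$.

Let $r$ equal $9m$ on one vertex of each side of $K_{b,b}$, $1$ on the centre of one star, and $0$ elsewhere. Put $D=18m^2+3m+1$, $w=(b-1)(m-1)$ and $A_j=(u_j-u_1)(u_j-u_2)$. Summing over the two colourings of each star, we find that the colourings in which the sides receive the colours $1$ and $2$ contribute to $\Delta^2\Phi_r$ the polynomial
\[
\Psi=\pm(u_1u_2)^{9m}(u_1-u_2)^{b^2-2b+2}\cdot(A_3A_4)^{2b-1}(A_3^w-A_4^w)^2\,\frac{A_3^wu_4-A_4^wu_3}{u_3-u_4}.
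\]
By symmetry, $\coef{u^{D\one}}\Delta^2\Phi_r=12\coef{u^{D\one}}\Psi$. The product of the first two factors of $\Psi$ has degree $2D$, and its coefficient of $u_1^Du_2^D$ is nonzero. We may therefore set $u_1=u_2=0$ in the remaining factors, which become
\[
(u_3u_4)^{4b-1}\,(u_3^{2w}-u_4^{2w})^2\sum_{i+j=2w-2}u_3^iu_4^j .
\]
Since $D=4b+3w-2$, the coefficient of $u_3^Du_4^D$ here is $-2$. Now (F5) gives $f(G)\le D-3$.
\end{example}

\section{Open problems}\label{sec:open}

\begin{question}
Is $\eta(\vec m)\le\chi/4+O(1)$ for all $\vec m$? Theorem~\ref{thm:conj} proves this when there are two part sizes, and shows that the constant $1/4$ could not be lowered. In general it gives only $1/2$.
\end{question}

\begin{question}
What is the least $\chi$ for which some $\vec m$ has $\eta(\vec m)>0$? It lies between $3$ and $8$. In particular, the tripartite case of Sikora's conjecture remains open.
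\end{question}

\begin{question}
Is there an absolute constant $C$ such that $d(G)\le C(f(G)+n)$ for every graph $G$? Together with Theorem~\ref{thm:all}(a), this would determine $f(G)+n$ up to a constant factor with no assumption on the colourings. Example~\ref{ex:stars} shows that $C\ge10/9$ would be necessary.
\end{question}

\end{document}
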